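\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cost}{\operatorname{cost}}

\begin{document}
\title{Medians and twins in words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Axenovich, Person and Puzynina used a regularity lemma to prove that every
binary word of length $n$ has two disjoint identical subwords covering all but
$O(n(\log\log n/\log n)^{1/4})$ of its letters. We give a short proof in which
regularity is replaced by one extremal choice of the places where the word is
cut. The proof also reduces the number of uncovered letters to
$6\lceil\sqrt n\rceil+5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a word of length $n$ over the alphabet $\{0,1\}$. A \emph{subword} of
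$S$ is a subsequence of its letters, and two subwords are \emph{twins} if they
are equal as words and occupy disjoint sets of positions. For example, the
overlined and the underlined letters of
\begin{equation}\label{eq:example}
\overline{1}\,0\,\overline{1}\quad
\overline{0}\,\underline{1}\,\underline{1}\,\overline{0}\quad
\underline{0}\,\overline{1}\,\underline{0}\quad
\underline{1}
\end{equation}
are twins, both equal to $11001$. Write $f(S)$ for the greatest common length of
two twins in $S$, and $f(n,\{0,1\})$ for the minimum of $f(S)$ over all binary
words of length~$n$.

The main theorem of Axenovich, Person and Puzynina \cite[Theorem~1]{APP} states
that, for an absolute constant $C$,
\begin{equation}\label{eq:APP}
\left(1-C\left(\frac{\log n}{\log\log n}\right)^{-1/4}\right)n
\le 2f(n,\{0,1\})\le n-\log n .
\end{equation}
Their lower bound rests on a regularity lemma for words, obtained by a density
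increment argument. In their last section they sharpen the error term to
$O(n((\log\log n)^2/\log n)^{1/3})$. See also Klazar \cite{Kl} for an
exposition, and \cite{BZ,HNT} for further work on twins using that lemma. We
prove \eqref{eq:APP} directly, in the following stronger form.

\begin{theorem}\label{thm:twins}
For every $n\ge1$,
\[
n-6\lceil\sqrt n\rceil-5\;\le\;2f(n,\{0,1\})\;\le\;
n-\max\{\log_3 n,\;2\log_2 n-8\}.
\]
\end{theorem}

The lower bound in \eqref{eq:APP} follows because
$(\log n/\log\log n)^{1/4}=O(\sqrt n)$. We are not aware of an earlier error
term of the form $O(n^{1-c})$ with $c>0$. The base of the logarithm in
\eqref{eq:APP} is not specified in \cite{APP}. Theorem~\ref{thm:twins} gives
the upper bound in base $3$ for all $n$, and in bases $2$ and $e$ for
$n\ge256$. No base smaller than $3$ works for all $n$, since $f(3,\{0,1\})=1$.

Our twins follow the alternating pattern of \cite[Section~3]{APP}, which can be
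seen in \eqref{eq:example}. The word is cut into pieces. One twin takes the ones
of the first piece, the zeros of the second, and so on, while the other does the
same one piece later. Neighbouring pieces must therefore agree alternately in
their numbers of ones and of zeros. In \cite{APP} the pieces have equal length,
and regularity makes these numbers roughly agree. The greedy algorithm of He,
Huang, Nam and Thaper \cite{HHNT}, which they analyse for random words, in effect
chooses the cuts one at a time from the left.

We choose all the cuts at once. The letters are placed on a line, with the zeros
evenly spaced, and a few centres are put as close as possible to the ones. Each
centre is then a median of the ones nearest to it, so it halves those ones. The
midpoint of two consecutive centres halves the zeros between them. The
optimization problem is the standard facility location problem on a line, and
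the median and midpoint conditions are the absolute-error form of the classical
conditions of Lloyd \cite{Ll} and Max \cite{Max} for an optimal quantizer. No
result from these papers is needed.

Section~\ref{sec:partition} constructs the cuts, and Section~\ref{sec:proof}
deduces Theorem~\ref{thm:twins}. For the upper bound we use the idea of
\cite{APP}, namely runs of odd and geometrically decreasing lengths, adjusted
to cover every $n$.

\section{Definitions and Partition Lemma for Words}\label{sec:partition}

For a word $W$ and a letter $q$, let $|W|$ be the length of $W$, let $W(q)$ be
the subword formed by all occurrences of $q$, and let $|W|_q=|W(q)|$. We write
$q^K$ for $K$ copies of $q$. A \emph{factor} is a possibly empty subword on
consecutive positions.

\begin{definition}[Balanced partition]
A partition $W=L_1R_1L_2R_2\cdots L_tR_t$ of a binary word into factors is
\emph{balanced} if
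\[
\bigl||L_i|_1-|R_i|_1\bigr|\le1\quad(1\le i\le t),\qquad
\bigl||R_i|_0-|L_{i+1}|_0\bigr|\le1\quad(1\le i<t).
\]
\end{definition}

The zeros of $L_1$ and $R_t$ will have no partners. To keep their number small,
we pad the word with ones.

\begin{lemma}[Partition Lemma]\label{lem:partition}
Let $S$ be a binary word of length $n\ge1$ and let $K=\lceil\sqrt n\rceil$. Then
$W=1^KS1^K$ has a balanced partition with
\[
|L_1|_0\le K,\qquad |R_t|_0\le K,\qquad t\le K+3 .
\]
\end{lemma}

\begin{proof}
Let $z=|W|_0$. Give the $j$th zero of $W$ the coordinate $j-\frac12$, and give
each one that is preceded by exactly $j$ zeros the coordinate $j$. Coordinates
are nondecreasing along $W$. Let $x_1,\dots,x_m$ be the coordinates of the ones,
with repetition, so that $m=n-z+2K$. Choose a nonempty set of \emph{centres}
$P=\{p_1<\dots<p_t\}\subseteq\{0,1,\dots,z\}$, of any size, which minimizes
\[
\cost(P)=K^2|P|+\sum_{j=1}^m\,\min_{p\in P}|x_j-p| .
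\]
Assign every letter of $W$ to its nearest centre, breaking ties to the left. The
letters assigned to $p_i$ form a factor $W_i$, and $W=W_1\cdots W_t$.

\smallskip\noindent\emph{The ones.}
At most half of the ones of $W_i$ have coordinate less than $p_i$. Otherwise,
moving this centre to $p_i-1$ would bring it closer by $1$ to more than half of
the ones of $W_i$ and take it farther by $1$ from the rest, lowering the cost.
Likewise, at most half have coordinate greater than $p_i$. All letters with
coordinate exactly $p_i$ are ones. Dividing these suitably, we can write
$W_i=L_iR_i$ so that the coordinates in $L_i$ are at most $p_i$, those in $R_i$
are at least $p_i$, and $|L_i|_1=\lfloor|W_i|_1/2\rfloor$.

\smallskip\noindent\emph{The zeros.}
The zeros of $R_iL_{i+1}$ have coordinates
$p_i+\frac12,\,p_i+\frac32,\dots,p_{i+1}-\frac12$. These are symmetric about the
midpoint of $p_i$ and $p_{i+1}$, so $R_i$ and $L_{i+1}$ share them equally, apart
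from a possible zero at the midpoint. Hence the partition is balanced.

\smallskip\noindent\emph{The ends.}
At least $K$ ones have coordinate $0$. If $p_1>K$, a new centre at $0$ would
cost $K^2$ and save at least $Kp_1>K^2$. Thus $|L_1|_0=p_1\le K$, and in the same
way $|R_t|_0=z-p_t\le K$.

\smallskip\noindent\emph{The number of centres.}
Compare $P$ with the set of multiples of $K$ in $\{0,\dots,z\}$. That set has at
most $z/K+1$ elements and comes within $K$ of every $x_j$. Therefore
\[
K^2t\le\cost(P)\le K^2\Bigl(\frac zK+1\Bigr)+Km=Kn+3K^2\le K^2(K+3).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:twins}}{1}}\label{sec:proof}

We first read off twins from a balanced partition.

\begin{claim}\label{claim:twins}
If $W=L_1R_1\cdots L_tR_t$ is a balanced partition, then
\[
2f(W)\ge|W|-|L_1|_0-|R_t|_0-(2t-1).
\]
\end{claim}

\begin{proof}
The two rows of
\[
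\begin{array}{ccccccc}
L_1(1)&R_1(0)&L_2(1)&R_2(0)&\cdots&R_{t-1}(0)&L_t(1)\\[2pt]
R_1(1)&L_2(0)&R_2(1)&L_3(0)&\cdots&L_t(0)&R_t(1)
\end{array}
\]
are disjoint subwords of $W$, and together they miss only the zeros of $L_1$ and
$R_t$. In each of the $2t-1$ columns, the two entries consist of the same letter
and their lengths differ by at most $1$. Deleting at most one letter per column
makes the rows equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twins}]
\emph{Lower bound.} Given a binary word $S$ of length $n$, let $K$ and $W$ be as
in Lemma~\ref{lem:partition}. By the lemma and Claim~\ref{claim:twins},
\[
2f(W)\ge(n+2K)-2K-(2K+5)=n-2K-5 .
\]
Deleting a letter from a word lowers $f$ by at most $1$: if the letter is in one
twin, drop the corresponding letter from the other. Deleting the $2K$ added ones
gives
\[
2f(S)\ge2f(W)-4K\ge n-6K-5 .
\]

\emph{Upper bound.} Define odd numbers $r_i$ by $r_1=1$, $r_2=3$ and
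$r_{i+2}=2r_i+3$. Put $s_i=r_{i-2}+r_{i-4}+\cdots$, summing over positive
indices. The difference $r_i-s_i$ equals $3$ for $i=2$, equals $4$ for $i=3$, and
grows by $3$ when $i$ grows by $2$. Hence $r_i-s_i\ge i+1$ for $i\ge2$.

Let $k$ be the largest integer with $r_1+\dots+r_k\le n$. Let
$S=T_{k+1}T_k\cdots T_1$ be the word of length $n$ in which $T_i$ consists of
ones for odd $i$ and of zeros for even $i$, and $|T_i|=r_i$ for $i\le k$. We show
that any twins $A,B$ in $S$ miss at least $k$ letters.

If $j\le k$ and the twins take equally many letters from $T_j$, then they miss a
letter of $T_j$, because $r_j$ is odd. So we may assume that there is a factor
from which they take different numbers of letters. Let $T_{i+1}$ be the leftmost
such factor, and say that $A$ takes more. Since $A$ and $B$ are equal as words,
$B$ continues beyond $T_{i+1}$, and its next letter is again the letter of
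$T_{i+1}$. Thus $i\ge2$ and $B$ skips $T_i$.

Let $q$ be the letter of $T_i$. The twins take equally many $q$'s to the left of
$T_i$, and hence equally many of the $r_i+s_i$ letters $q$ in $T_i\cdots T_1$. As
$B$ takes at most $s_i$ of these, at least $r_i-s_i\ge i+1$ are missed. A further
letter is missed in each $T_j$ with $i+2\le j\le k$, which makes at least $k$ in
all. So $2f(S)\le n-k$.

It remains to estimate $k$. Since $r_{i+2}+3=2(r_i+3)$, we have
$r_i+3\le3\cdot2^{i/2}$. By the choice of $k$,
\[
n\le r_2+\dots+r_{k+1}<16\cdot2^{k/2},
\]
so $k>2\log_2n-8$. Also $n\le3^k$, because the sum equals $3,8,17$ for $k=1,2,3$,
and $16\cdot2^{k/2}\le3^k$ for $k\ge4$.
\end{proof}

\section{Concluding Remarks}

\subsection{The order of the error term}
Let $g(n)=n-2f(n,\{0,1\})$. The logarithmic lower bound on $g(n)$ was included
above to give a complete proof of \eqref{eq:APP}. It is not the best known: as
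reported by Grytczuk, Pawlik and Ruci\'nski \cite{GPR}, Bukh showed that
$g(n)=\Omega(n^{1/3})$, and a proof appears in \cite{BR}. It is suggested in
\cite{GPR} that $g(n)=\Theta(\sqrt n)$. Theorem~\ref{thm:twins} proves the half
$g(n)=O(\sqrt n)$. The other half is \cite[Conjecture~1]{GPR}, which we do not
settle.

\subsection{Larger alphabets and \texorpdfstring{$k$}{k}-tuplets}
Keeping only the two most frequent letters, as in \cite{APP}, we see that every
word of length $n$ over $\ell\ge2$ letters has twins covering at least
$2n/\ell-6\lceil\sqrt n\rceil-5$ positions. The regularity method of \cite{APP}
also produces $k$ disjoint identical subwords for $k\ge3$. Those generalizations
are not reproved here.

\end{document}
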